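\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\bf Graphical condensation of plane graphs by expansion at one vertex}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{135mm}
\begin{center}{\bf Abstract}\end{center}
{\small Yan, Yeh and Zhang proved a quadratic identity for the perfect
matchings of a plane weighted graph with $2k$ marked vertices on a face.
We prove it, in the more general form due to Kuo, by a short induction.
Expanding at one marked vertex moves the mark to a neighbour, and the
resulting terms vanish by induction, by cancellation or by parity. The
proof needs no superposition of matchings, no reflection lemma and no
Pfaffians. The edge-condensation identity of the same authors follows.}
\end{minipage}
\end{center}

\section*{1. Introduction}

Graphs in this note are finite and simple, and each edge $e$ has a weight
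$\omega_e$ in a commutative ring. We write $M(G)$ for the sum, over all
perfect matchings of $G$, of the product of their edge weights. The graph
with no vertices has $M=1$. For a set $S$ of vertices or of edges, $G-S$
is the graph left when $S$ is removed.

Distinct vertices of a plane graph \emph{appear in cyclic order on a face}
if a point $z$ of that face can be joined to them by arcs which run inside
the face, meet only at $z$, and leave $z$ in the given cyclic order. We
call these arcs \emph{spokes}. This is the usual notion, phrased so that
no connectivity assumption is needed.

Graphical condensation originates in the work of Propp \cite{Propp} and
Kuo \cite{Kuo04} on plane bipartite graphs. Its four-point form for
arbitrary plane graphs, which Kenyon obtained from a Pfaffian identity
(see \cite{YYZ}), reads as follows.

\medskip\noindent
{\bf Proposition 1.1}\ \ If $a,b,c,d$ appear in cyclic order on a face of
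a plane graph $G$, then
\begin{multline*}
M(G)M(G-\{a,b,c,d\})+M(G-\{a,c\})M(G-\{b,d\})\\
=M(G-\{a,b\})M(G-\{c,d\})+M(G-\{a,d\})M(G-\{b,c\}).
\end{multline*}

The main theorem of Yan, Yeh and Zhang extends this from four vertices to
$2k$.

\medskip\noindent
{\bf Proposition 1.2} (Yan, Yeh and Zhang \cite[Theorem 2.2]{YYZ})\ \
Suppose that a plane weighted graph $G$ has an even number of vertices and
that $a_1,b_1,\ldots,a_k,b_k$ ($k\ge2$) appear in cyclic order on one of
its faces. Put $A=\{a_1,\ldots,a_k\}$ and $B=\{b_1,\ldots,b_k\}$, and
write $\overline Y=B\setminus Y$ for $Y\subseteq B$. For each $j$,
\begin{multline}\label{main}
\sum_{Y\subseteq B,\ |Y|\text{ odd}}
M(G-a_j-Y)\,M(G-(A\setminus\{a_j\})-\overline Y)\\
=\sum_{W\subseteq B,\ |W|\text{ even}}M(G-W)\,M(G-A-\overline W).
\end{multline}

The proof in \cite{YYZ} joins two copies of $G$ into a symmetric graph and
applies a lemma from Ciucu's work on the factorization theorem
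\cite{Ciucu97}. Fulmek \cite{Fulmek} derived (\ref{main}) from Pfaffian
identities by the Kasteleyn--Percus method.

The simplest earlier proof known to us is that of Kuo \cite{Kuo06}, who
also replaced $\{a_j\}$ by any subset of $A$ and allowed an odd number of
vertices. He superimposes two matchings and decomposes the result into
paths, even cycles and doubled edges. He then shows that every path joins
$A$ to $B$, and counts the ways to split the superposition back into two
matchings. The last step can be replaced by an exchange of edges along a
single path, as is done for Proposition 1.1 in \cite{Fulmek} and for a
related $2k$-point identity in \cite[Proposition 2.2]{Ciucu15}.

In Section 2 we prove Kuo's general statement, and with it
Proposition 1.2, without superimposing matchings at all. There is thus no
decomposition into paths and cycles to establish, and no splittings to
count or exchange map to verify. We use only that a perfect matching
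covers a given vertex by exactly one edge, and that it cannot cover an odd
component. Separation in the plane is needed only for a single edge
joining two vertices of $A$. The statements are known, and the
contribution is the proof; Remark 2 identifies the ideas it borrows.
Section 3 deduces the edge-condensation theorem of \cite{YYZ}.

\section*{2. Graphical vertex-condensation}

Put $M_v(P)=M(P-v)$ if $v$ is a vertex of the graph $P$, and $M_v(P)=0$
otherwise. Let $P$ be an induced subgraph of $G$ containing a vertex $a$.
Sorting the perfect matchings of $P$ by the edge that covers $a$ gives
\begin{equation}\label{expand}
M(P)=\sum_{v\sim a}\omega_{av}\,M_v(P-a),
\end{equation}
where $v$ runs over the neighbours of $a$ in $G$.

\medskip\noindent
{\bf Theorem 2.1} (Kuo \cite{Kuo06})\ \ Let $a_1,b_1,\ldots,a_k,b_k$
($k\ge1$) appear in cyclic order on a face of a plane weighted graph $G$,
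and let $A$, $B$ and $\overline Y$ be as above. Then
\[
F(X)=\sum_{Y\subseteq B}M(G-X-Y)\,M(G-(A\setminus X)-\overline Y)
\]
has the same value for all $X\subseteq A$.

\medskip\noindent
{\bf Proof}\ \ We use induction on the number of vertices. It suffices to
show that $F(X\cup\{a\})=F(X)$ for $a\in A\setminus X$, and after rotating
the labels we may take $a=a_1$. Put
\[
P_Y=G-a-X-Y,\qquad Q_Y=G-(A\setminus X)-\overline Y .
\]
In each term of $F(X\cup\{a\})$ or $F(X)$, exactly one of the two graphs
contains $a$. Expanding that factor by (\ref{expand}) gives
\[
F(X\cup\{a\})-F(X)=\sum_{v\sim a}\omega_{av}D_v,
\]
where
\[
D_v=\sum_{Y\subseteq B}\bigl[M(P_Y)M_v(Q_Y)-M_v(P_Y)M(Q_Y)\bigr].
\]
We show that every $D_v$ is zero.

\smallskip
{\bf Case 1:} $v\notin A\cup B$. Prolong the spoke of $a$ along the edge
$av$. This shows that $v,b_1,a_2,\ldots,a_k,b_k$ appear in cyclic order on
a face of $G-a$. If $F^*$ is the corresponding function for $G-a$, then
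$D_v=F^*(X)-F^*(X\cup\{v\})$, which is zero by induction.

\smallskip
{\bf Case 2:} $v\in B$. The first product in $D_v$ vanishes unless
$v\in Y$, and the second vanishes unless $v\notin Y$. For $v\notin Y$ we
have $P_{Y\cup\{v\}}=P_Y-v$ and $Q_{Y\cup\{v\}}-v=Q_Y$. So the first
product for $Y\cup\{v\}$ cancels the second product for $Y$.

\smallskip
{\bf Case 3:} $v=a_i$ with $i\ge2$. Put $H=G-a-v$. Since $v$ lies in
exactly one of $P_Y$ and $Q_Y$, each product in $D_v$ is either zero or of
the form $M(H-S)M(H-S')$, where $S$ and $S'$ partition
$(A\cup B)\setminus\{a,v\}$. The edge $av$ and the spokes of $a$ and $v$
form a simple closed curve disjoint from $H$. Let $R$ be the set of
vertices of $H$ on the same side of this curve as $b_1$. No edge of $H$
leaves $R$, and $R$ meets $A\cup B$ in exactly the $2i-3$ vertices
$b_1,a_2,\ldots,b_{i-1}$. Hence
\[
|R\setminus S|+|R\setminus S'|=2|R|-(2i-3)
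\]
is odd. One of $H-S$ and $H-S'$ therefore has an odd component, and the
product is zero.\hfill$\blacksquare$

\medskip\noindent
{\bf Proof of Proposition 1.2}\ \ Equation (\ref{main}) is
$F(\{a_j\})=F(\emptyset)$. The terms omitted in (\ref{main}) involve
graphs with an odd number of vertices, so they are zero.
\hfill$\blacksquare$

\medskip\noindent
{\bf Remark 1}\ \ The induction needs no separate base: when $G$ has only
the $2k$ marked vertices, Case 1 does not occur. Taking $k=2$ in
(\ref{main}) gives Proposition 1.1, which is trivial when $G$ has an odd
number of vertices.

\medskip\noindent
{\bf Remark 2}\ \ Expanding a difference of two products at one vertex is
the device behind the Christoffel--Darboux identities for the matching
polynomial; see Heilmann and Lieb \cite{HL} and Godsil \cite{Godsil}. We
have not seen it used to prove Proposition 1.2. If the induction is
unrolled, the mark travels along the alternating path of the superposition
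proofs, and Case 3 is the one-edge instance of the parity obstruction in
\cite{Kuo06,Ciucu15}. The saving is that the induction hypothesis takes
the place of this path, so that the other paths and the cycles never have
to be considered.

\section*{3. Graphical edge-condensation}

For completeness we derive the other main result of \cite{YYZ}. The
reduction by subdividing edges is taken from that paper, with the weights
placed so as to avoid square roots.

Keep the hypotheses of Theorem 2.1, and suppose that each $e_i=a_ib_i$ is
an edge of $G$. For $I\subseteq[k]=\{1,\ldots,k\}$, write
$\overline I=[k]\setminus I$ and $\omega_I=\prod_{i\in I}\omega_{e_i}$.
Let $A_I$, $B_I$ and $E_I$ be the sets of $a_i$, $b_i$ and $e_i$ with
$i\in I$. For $I,J\subseteq[k]$, put
\[
G_{I,J}=G-E_{I\cap J}-A_{I\setminus J}-B_{J\setminus I},
\]
and let $I\triangle J$ denote the symmetric difference.

\medskip\noindent
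{\bf Theorem 3.1}\ \ The sum
\[
\sum_{I\subseteq[k]}\omega_{I\triangle J}\,
M(G_{I,J})\,M(G_{\overline I,\overline J})
\]
has the same value for all $J\subseteq[k]$.

\medskip\noindent
{\bf Proof}\ \ Form $G'$ by replacing each $e_i$ with a path
$a_ia_i'b_i'b_i$ whose edges have weights $\omega_{e_i},1,1$, in this
order. To draw $G'$, put $a_i'$ and $b_i'$ on the spokes of $a_i$ and
$b_i$ close to $z$. Use the outer parts of these two spokes as the edges
$a_ia_i'$ and $b_i'b_i$, and draw $a_i'b_i'$ in the sector between them.
The inner parts of the spokes show that $a_1',b_1',\ldots,a_k',b_k'$
appear in cyclic order on a face of $G'$.

Delete from $G'$ the sets $A'_J=\{a_i':i\in J\}$ and
$B'_I=\{b_i':i\in I\}$, and consider the $i$th path.
\begin{itemize}
\item If $i\in I\cap J$, the effect is to delete $e_i$.
\item If $i\in I\setminus J$, the edge $a_ia_i'$, of weight
$\omega_{e_i}$, is forced.
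\item If $i\in J\setminus I$, the edge $b_i'b_i$, of weight $1$, is
forced.
\item If $i\notin I\cup J$, a perfect matching uses either both outer
edges or only the middle one. This corresponds, with equal weights, to
using or not using $e_i$.
\end{itemize}
Thus $M(G'-A'_J-B'_I)=\omega_{I\setminus J}M(G_{I,J})$. Since
$\overline I\setminus\overline J=J\setminus I$, the sum in the theorem is
$F(A'_J)$ for the graph $G'$, and Theorem 2.1 applies.
\hfill$\blacksquare$

\medskip\noindent
{\bf Remark 3}\ \ When $G$ has an even number of vertices, only the terms
with $|I|\equiv|J|\pmod 2$ can be nonzero. Comparing $J=\emptyset$ with
$J=\{j\}$ then gives \cite[Theorem 3.2]{YYZ}.

\end{document}
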